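\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sphere}{\mathrm{S}}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Sq}{\mathsf{Sq}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The $\eta$-exponents of the motivic stable stems and the periods of $w_1$-self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

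\begin{abstract}
We determine the minimal period of a $w_1$-self-map on the cofiber of $\eta^L$ over $\CC$, for every $L$. It is the least power of $2$ that exceeds $L$ and is at least $4$. The resulting periodic families form a $w_1$-periodic analogue of the image of $J$. We also show that the $\eta$-power torsion in the $m$-th Milnor-Witt stem has exponent at most $\max\{5,(m+1)/2\}$, and that the exponent is exactly $(m-1)/2$ when $m=2^r-1\ge 15$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sphere$ denote the $2$-completed motivic sphere spectrum over $\CC$. We write $\pi_{m+n\alpha}\sphere$ for its homotopy group in Milnor-Witt stem $m$ and weight $n$, so that the topological stem is $m+n$. The Hopf map $\eta\in\pi_\alpha\sphere$ is not nilpotent, and it is the first of a series of periodicity operators $w_0=\eta,w_1,w_2,\ldots$ with no topological counterpart \cite{andrews,gheorghe}. These operators are expected to organize $\pi_\star\sphere$ much as $2,v_1,v_2,\ldots$ organize the classical stems. Understanding them is one of the problems proposed by Isaksen and {\O}stv{\ae}r \cite[\S 8]{IO}; see \cite{morris:survey} for a recent survey.

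The $\eta$-periodic part of $\pi_\star\sphere$ is known, by Andrews and Miller \cite{AM} over $\CC$ and by Bachmann and Hopkins \cite{BH} over all fields of characteristic not $2$. What remains is the $\eta$-power torsion. In topology, the first results on the $2$-power torsion are those of Adams \cite{adams:J}: the spectra $S/2^L$ have $v_1$-self-maps, whose periods must grow exponentially with $L$, and the image of $J$ supplies elements of each order $2^L$. The corresponding motivic questions are these.
\begin{enumerate}[(1)]
\item What is the minimal period of a $w_1$-self-map of $\sphere/\eta^L$?
\item How large is the \emph{$\eta$-exponent} $e(m)$, the least $e\ge0$ such that $\eta^e$ annihilates all $\eta$-power torsion in $\bigoplus_n\pi_{m+n\alpha}\sphere$?
\end{enumerate}

Andrews \cite{andrews} constructed a self-map of period $4$ on $\sphere/\eta$, and with it the first $w_1$-periodic families. Krause \cite{krause} proved a general existence theorem for exotic self-maps, which does not give their periods. Morris \cite{morris:w1} has constructed a $w_1$-self-map of period $1$ on another complex. Vanishing lines for $\eta$-power torsion appear in \cite{AM,GI,GhI}. We know of no earlier answer to (1) for large $L$, and of no earlier determination of the rate of growth in (2).

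In this note we answer (1) for all $L$. For (2), we find the sharp linear rate and the exact value in infinitely many stems. Say that $x$ has \emph{$\eta$-order} $L$ if $\eta^Lx=0$ and $\eta^{L-1}x\ne0$, and let $\nu_2$ denote $2$-adic valuation.

\begin{mainthm}[see Theorems \ref{thm:exponent} and \ref{thm:period} and Corollary \ref{cor:families}]\leavevmode
\begin{enumerate}[(a)]
\item For $L\ge1$, the minimal period of a $w_1$-self-map of $\sphere/\eta^L$ is the least power of $2$ that is greater than $L$ and at least $4$.
\item For each positive $m\equiv7\pmod 8$, the $m$-th Milnor-Witt stem contains a class of $\eta$-order $2^{\nu_2(m+1)-1}-1$.
\item For all $m\ge0$ we have $e(m)\le\max\{5,(m+1)/2\}$. If $m=2^r-1$ with $r\ge4$, then $e(m)=(m-1)/2$. In particular, $\limsup_m e(m)/m=1/2$.
\end{enumerate}
\end{mainthm}

The periods are thus linear in $L$, in contrast with the topological case. The reason is that the extremal classes are lifts of Mahowald's elements $\eta_j$ \cite{mahowald}, and these realize almost all of the long $h_0$-towers in the cohomology of the Steenrod algebra. We do not determine $e(m)$ for every $m$; see Question \ref{q}.

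The method builds on Andrews's treatment of $L=1$, which starts from $\eta_4$, and on Isaksen's observation that the classical Adams $E_2$-page sits inside the motivic one with its degrees doubled \cite{isaksen}.

\section{The comparison with the Steenrod algebra}\label{sec:comparison}

In this section we collect the results that we quote, define $w_1$-self-maps, and prove the algebraic obstruction that restricts their periods. We work with $\sphere$-modules throughout. The \emph{height} of a degree $m+n\alpha$, or of a class in that degree, is $n-m$. Multiplication by $\eta$ fixes $m$ and raises the height by one.

Write $\Ext_{BP}$ for the cohomology of the $2$-completed Hopf algebroid $(BP_*,BP_*BP)$. Recall the class $\tau\in\pi_{1-\alpha}\sphere$, which satisfies $\tau\eta^4=0$ \cite{isaksen}.

\begin{theorem}[\cite{GWX,pstragowski}; see also {\cite[Theorem 9.19]{BHS}}]\label{thm:tau}
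Finite cellular $\sphere/\tau$-modules embed fully faithfully and exactly in the derived category of even $BP_*BP$-comodules, and
\[
  \pi_{m+n\alpha}\sphere/\tau\cong\Ext_{BP}^{n-m,2n}.
\]
The class $\eta$ maps to $\alpha_1$. A class in $\Ext_{BP}$ lifts to $\pi_\star\sphere$ if and only if it is a permanent cycle in the classical Adams-Novikov spectral sequence.
\end{theorem}

We also use the following facts about low filtrations and $\eta$-localization.

\begin{theorem}\label{thm:low}\leavevmode
\begin{enumerate}[(i)]
\item {\upshape(\cite{MRW}, \cite[Chapter 5]{ravenel})} The ring $\Ext^0_{BP}$ is $\ZZ_2$, concentrated in degree $0$. For $n\ge1$ the group $\Ext^{1,2n}_{BP}$ is cyclic, with generator $\bar\alpha_n$. We have $2\alpha_1=0$ and $\alpha_1\bar\alpha_2=0$, while $\alpha_1^s\bar\alpha_n\neq0$ for all $s$ if $n\ne2$. If $4\mid n$, then $\bar\alpha_n$ is a permanent cycle.
\item {\upshape(\cite{AM})} For positive $m\equiv3\pmod4$ and all $n$, the group $\pi_{m+n\alpha}\eta^{-1}\sphere$ has order $2$.
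\end{enumerate}
\end{theorem}

Let $I=(2,v_1,v_2,\ldots)\subset BP_*$. After halving internal degrees, $BP_*BP/I$ is the dual Steenrod algebra $A=\FF_2[\xi_1,\xi_2,\ldots]$. Reducing modulo $\tau$, and then modulo $I$ in the derived sense, gives an exact functor $\Phi$ from finite cellular $\sphere$-modules to the derived category of $A$-comodules. For a quotient Hopf algebra $B$ of $A$, set
\[
  H^B_{m+n\alpha}(X):=\Ext_B^{n-m,n}(\FF_2,\Phi X),
\]
and let $\varphi:\pi_\star X\to H^A_\star(X)$ be the map induced by $\Phi$. In $H^A_\star(\sphere)=\Ext_A(\FF_2,\FF_2)$, the Adams stem is $m$ and the Adams filtration is the height. We have $\varphi(\eta)=h_0$, so $C:=\Phi(\sphere/\eta)$ is the homology of the mod $2$ Moore spectrum.

The Thom map $\Ext_{BP}\to\Ext_A$ is reduction modulo $I$ followed by the doubling operation $\Sq^0$, which sends $h_r$ to $h_{r+1}$. It is the $E_2$-page of a map from the Adams-Novikov to the Adams spectral sequence.

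\begin{lemma}\label{lemma:hopf}
If $m\ge7$, then $\varphi$ vanishes on $\pi_{m+n\alpha}\sphere$ whenever $n-m\le1$.
\end{lemma}
\begin{proof}
The target is zero unless $n=m+1=2^r$, in which case it is spanned by $h_r$, with $r\ge3$. If $\varphi(x)=h_r$, then by Theorem \ref{thm:tau} the class $h_{r+1}$ is the Thom image of a permanent cycle. This contradicts the Hopf invariant one theorem \cite{adams:hopf}.
\end{proof}

Besides $A(1)$, we use the quotients $\Lambda=A/(\xi_1^2,\xi_2^2,\ldots)$ and $E=\FF_2[\xi_2]/(\xi_2^2)$ of $A$. With $w_i=[\xi_{i+1}]$ we have
\[
  H^\Lambda_\star(\sphere)=\FF_2[w_0,w_1,\ldots],\qquad H^E_\star(\sphere)=\FF_2[w_1],\qquad |w_0|=\alpha,\quad |w_1|=2+3\alpha .
\]
The class $h_0$ restricts to $w_0$ over $\Lambda$ and to zero over $E$.

For $L\ge1$, consider the cofiber sequence
\[
  \Sigma^{L\alpha}\sphere\xrightarrow{\eta^L}\sphere\xrightarrow{i_L}\sphere/\eta^L\xrightarrow{q_L}\Sigma^{1+L\alpha}\sphere .
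\]
There is a map $p:\sphere/\eta^L\to\sphere/\eta$ with $pi_L=i_1$ and $q_1p=\eta^{L-1}q_L$. The $\FF_2[w_1]$-module $H^E_\star(\sphere/\eta^L)$ is free on a class $\iota_0$ of degree $0$, coming from $i_L$, and a class $\iota_1$ of degree $1+L\alpha$. By the parity of Milnor-Witt stems, a self-map of degree $N(2+3\alpha)$ sends $\iota_a$ to $\epsilon_aw_1^N\iota_a$ for some $\epsilon_a\in\FF_2$.

\begin{defn}
For $N\ge1$, a map $\Sigma^{2N+3N\alpha}\sphere/\eta^L\to\sphere/\eta^L$ is a \emph{$w_1$-self-map of period $N$} if $\epsilon_0=\epsilon_1=1$. Equivalently, it induces an isomorphism on $w_1^{-1}H^E_\star$.
\end{defn}

The remaining input is from Adams's work on the edge of $\Ext_A$. Define an increasing function $T$ on the nonnegative integers by
\[
  T(4k)=8k,\quad T(4k+1)=8k+1,\quad T(4k+2)=8k+2,\quad T(4k+3)=8k+4 .
\]

\begin{theorem}[\cite{adams:per}; see also {\cite[\S 3.4]{ravenel}}]\label{thm:adams}\leavevmode
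\begin{enumerate}[(i)]
\item If an $A$-comodule $M$ is zero in negative degrees and free over $A(0)$, then $\Ext_A^{f,t}(\FF_2,M)=0$ for $t-f<T(f)$.
\item Let $N=2^j$ with $j\ge2$. Then $h_0^Nh_{j+1}$ is the coboundary of a cobar cochain that restricts to $[\xi_2|\cdots|\xi_2]$ over $E$. Equivalently, some class in $H^A_{2N+3N\alpha}(\sphere/\eta)$ restricts to $w_1^N\iota_0$ and is sent by $q_1$ to $h_0^{N-1}h_{j+1}$.
\end{enumerate}
\end{theorem}

We now turn to the obstruction. The calculation is a $2$-primary relative of one in Miller's localization theorem \cite{miller}.

\begin{prop}\label{prop:obstruction}
Let $N\ge1$, and suppose that $z\in H^A_{2N+3N\alpha}(\sphere/\eta^L)$ restricts to $w_1^N\iota_0$ over $E$. Then $N\equiv0$ or $1\pmod4$, and $L<2^{\nu_2(N)+1}$.
\end{prop}
\begin{proof}
The class $p_*z$ also restricts to $w_1^N\iota_0$, so it is nonzero in $\Ext_{A(1)}^{N,3N}(\FF_2,C)$. This is the Adams $E_2$-page of $ko\wedge S/2$, in stem $2N$ and filtration $N$. That page vanishes in stem $8k+6$, and in stem $8k+4$ it is concentrated in filtration $4k+3$. Hence $N\not\equiv2,3\pmod4$.

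Since $w_0$ is not a zero divisor, $H^\Lambda_\star(\sphere/\eta^L)=\FF_2[w_0,w_1,\ldots]/(w_0^L)$. Let $F$ be a homogeneous polynomial representing the restriction of $z$. The only monomial in $w_0$ and $w_1$ of degree $2N+3N\alpha$ is $w_1^N$, and by hypothesis it occurs in $F$. Therefore
\begin{equation}\label{eq:F}
  F(w_0,w_1,0,0,\ldots)=w_1^N .
\end{equation}
The quotient $\Lambda$ is conormal. So a class restricted from $A$ is primitive for the coaction of $\FF_2[b_1,b_2,\ldots]$, where $b_k=\xi_k^2$. With $b_0=1$, this coaction is
\[
  \psi(w_n)=\sum_{i=0}^n b_{n-i}^{2^i}\otimes w_i .
\]
Thus $F(\psi w_0,\psi w_1,\ldots)\equiv F(w_0,w_1,\ldots)$ modulo $w_0^L$.

We evaluate this congruence in the ring
\[
  R=\FF_2[x,b_1,b_2,\ldots]/(b_k^2+xb_{k+1}: k\ge1),
\]
which is free over $\FF_2[x]$ on the squarefree monomials in the $b_k$. Put $w_0=x$, $w_1=1$, and $w_n=0$ for $n\ge2$. Then $\psi w_0=x$, $\psi w_1=1+xb_1$, and $\psi w_n=xb_n+b_{n-1}^2=0$ for $n\ge2$. By \eqref{eq:F},
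\[
  (1+xb_1)^N\equiv1\pmod{x^L}.
\]
Write $N=2^ad$ with $d$ odd. Induction gives $b_1^{2^a}=x^{2^a-1}b_{a+1}$, so
\[
  (1+xb_1)^N=\bigl(1+x^{2^{a+1}-1}b_{a+1}\bigr)^d\equiv 1+x^{2^{a+1}-1}b_{a+1}\pmod{x^{2^{a+1}}}.
\]
The last term is nonzero in $R/(x^{2^{a+1}})$. Hence $L<2^{a+1}$.
\end{proof}

\begin{corollary}\label{cor:res}
Let $N\ge1$.
\begin{enumerate}[(i)]
\item No class in $H^A_\star(\sphere)$ restricts to $w_1^N$.
\item If $z\in H^A_{2N+3N\alpha}(\sphere/\eta)$ restricts to $w_1^N\iota_0$, then $q_{1*}z\neq0$. Every class with the same image under $q_1$ also restricts to $w_1^N\iota_0$.
\item Every self-map of $\sphere/\eta^L$ of degree $N(2+3\alpha)$ has $\epsilon_0=\epsilon_1$.
\end{enumerate}
\end{corollary}
\begin{proof}
A class as in (i) would give a class $z$ as in Proposition \ref{prop:obstruction} for every $L$, which is impossible. Part (ii) follows from (i), since the kernel of $q_{1*}$ is the image of $H^A_\star(\sphere)$.

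For (iii), the object $\Phi(\sphere/\eta^L)$ is dualizable, so the induced self-map has a trace in $H^A_{2N+3N\alpha}(\sphere)$. Restriction to $E$ is symmetric monoidal and splits this object into two invertible summands. The trace therefore restricts to $(\epsilon_0+\epsilon_1)w_1^N$, which is zero by (i).
\end{proof}

\section{Computations of $\eta$-exponents}\label{sec:exponent}

In this section we bound $e(m)$ from above and show that Mahowald's classes attain the bound. We need the exact position of the vanishing line for $\sphere/\eta$, and not only its slope. As in \cite{AM}, we obtain it from the algebraic Novikov spectral sequence.

\begin{lemma}\label{lemma:vanishing}
If $f=n-m\ge0$ and $T(f)>m$, then $\pi_{m+n\alpha}\sphere/\eta=0$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:tau}, $\pi_{m+n\alpha}\sphere/(\eta,\tau)=\Ext^{f,2n}_{BP}(BP_*,M)$, where $M$ is the extension of $\Sigma^2BP_*$ by $BP_*$ classified by $\alpha_1$. Filter the cobar complex of $M$ by powers of $I$. In each bidegree this is a complete filtration of a finitely generated $\ZZ_2$-module. The cohomology of its $k$-th graded piece is
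\[
  \Ext_A^{f,n}\bigl(\FF_2,(I^k/I^{k+1})\otimes C\bigr).
\]
The coefficients are zero in negative degrees, and they are free over $A(0)$ because $C$ is. These groups vanish by Theorem \ref{thm:adams}(i), since $n-f=m<T(f)$. Hence $\pi_{m+n\alpha}\sphere/(\eta,\tau)=0$.

The spectrum $\sphere/\eta$ has no homotopy in negative Milnor-Witt stems \cite{morel}. So for $s>m$ we have $\pi_{m+n\alpha}\sphere/\eta\cong\pi_{m+n\alpha}\sphere/(\eta,\tau^s)$. The latter group is filtered by subquotients of $\pi_{(m-a)+(n+a)\alpha}\sphere/(\eta,\tau)$ for $0\le a<s$. These all vanish by the first paragraph, because $T(f+2a)>m-a$.
\end{proof}

For $m\ge0$, let $f(m)$ be the least $f$ with $T(f)>m+1$. Explicitly,
\begin{equation}\label{eq:fm}
  f(m)=
  \begin{cases}
    4k+1&\text{if }m+1=8k,\\
    4k+2&\text{if }m+1=8k+1,\\
    4k+3&\text{if }m+1=8k+2\text{ or }8k+3,\\
    4k+4&\text{if }8k+4\le m+1\le 8k+7.
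  \end{cases}
\end{equation}
In every case $f(m)-2\le(m+1)/2$.

\begin{corollary}\label{cor:injective}
The $m$-th Milnor-Witt stem has no nonzero $\eta$-power torsion in heights at least $f(m)$.
\end{corollary}
\begin{proof}
The kernel of $\eta$ on $\pi_{m+n\alpha}\sphere$ is a quotient of $\pi_{(m+1)+(n+1)\alpha}\sphere/\eta$. By Lemma \ref{lemma:vanishing}, this group is zero whenever $n-m\ge f(m)$.
\end{proof}

\begin{prop}\label{prop:theta}
Let $N=2^j$ with $j\ge2$. There is a class $\theta_j\in\pi_{(2N-1)+(2N+1)\alpha}\sphere$ of $\eta$-order $N-1$ with $\varphi(\theta_j)=h_0h_{j+1}$.
\end{prop}
\begin{proof}
Mahowald \cite{mahowald} constructed a class $\eta_{j+2}$ in the classical $4N$-stem that is detected by $h_1h_{j+2}$. Its stem is even and positive, so its Adams-Novikov filtration is at least $2$. Let $y\in\Ext_{BP}^{2,4N+2}$ be a permanent cycle representing it modulo higher filtration. No differential hits the Adams $2$-line, so the Thom image of $y$ is $h_1h_{j+2}$. In particular, the reduction of $y$ modulo $I$ is a nonzero element of $\Ext_A^{2,2N+1}(\FF_2,\FF_2)$. This group is spanned by $h_0h_{j+1}$ \cite{adams:hopf}. By Theorem \ref{thm:tau}, $y$ lifts to a class $\theta$ of the required degree, and $\varphi(\theta)=h_0h_{j+1}$.

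Next we correct $\theta$ so that it becomes $\eta$-power torsion. By Theorems \ref{thm:tau} and \ref{thm:low}(i), $\bar\alpha_{2N}$ lifts to a class $\beta\in\pi_{(2N-1)+2N\alpha}\sphere$, and no power of $\eta$ annihilates $\beta$. Lemma \ref{lemma:hopf} gives $\varphi(\beta)=0$. By Theorem \ref{thm:low}(ii), one of $\theta$ and $\theta+\eta\beta$ maps to zero in $\pi_\star\eta^{-1}\sphere$. Call it $\theta_j$. It still satisfies $\varphi(\theta_j)=h_0h_{j+1}$.

The class $\theta_j$ has height $2$, and $f(2N-1)=N+1$ by \eqref{eq:fm}. So $\eta^{N-1}\theta_j=0$ by Corollary \ref{cor:injective}. On the other hand, $\varphi(\eta^{N-2}\theta_j)=h_0^{N-1}h_{j+1}$ is nonzero by Theorem \ref{thm:adams}(ii) and Corollary \ref{cor:res}(ii).
\end{proof}

\begin{theorem}\label{thm:exponent}
For all $m\ge0$,
\[
  e(m)\le\max\{5,f(m)-2\}\le\max\{5,(m+1)/2\}.
\]
If $m=2^r-1$ with $r\ge4$, then $e(m)=(m-1)/2$.
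\end{theorem}
\begin{proof}
Let $x$ be an $\eta$-power torsion class in the $m$-th Milnor-Witt stem. If its height is at least $2$, then Corollary \ref{cor:injective} shows that it is annihilated by $\eta^e$ for every $e\ge\max\{0,f(m)-2\}$.

Suppose that its height is at most $1$. Its image $\bar x$ in $\Ext_{BP}$ is then an $\alpha_1$-power torsion class of filtration at most $1$. By Theorem \ref{thm:low}(i), $\bar x$ is divisible by $2$ or is a multiple of $\bar\alpha_2$. In either case $\alpha_1\bar x=0$. Hence $\eta x=\tau y$ for some $y$, and $\eta^5x=\tau\eta^4y=0$. This proves the upper bound.

For $m=2^r-1$ with $r\ge4$, we have $f(m)-2=2^{r-1}-1>5$. The class $\theta_{r-1}$ has exactly this $\eta$-order.
\end{proof}

\section{Periods of $w_1$-self-maps}\label{sec:period}

We now use the classes $\theta_j$ to construct self-maps, and the results of Section \ref{sec:comparison} to show that their periods cannot be lowered. The first step is to identify the families that a self-map produces.

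\begin{prop}\label{prop:orders}
Let $w$ be a $w_1$-self-map of $\sphere/\eta^L$ of period $N$. For each $k\ge1$, the class
\[
  x_k:=q_Lw^ki_L\in\pi_{(2Nk-1)+(3Nk-L)\alpha}\sphere
\]
has $\eta$-order $L$, and $h_0^{L-1}\varphi(x_k)\ne0$.
\end{prop}
\begin{proof}
We have $\eta^Lx_k=0$ because $\eta^Lq_L=0$. The class $z=\varphi(pw^ki_L)$ restricts to $w_1^{Nk}\iota_0$. So $h_0^{L-1}\varphi(x_k)=q_{1*}z$ is nonzero by Corollary \ref{cor:res}(ii).
\end{proof}

\begin{prop}\label{prop:exists}
If $N=2^j$ with $j\ge2$, and $1\le L<N$, then $\sphere/\eta^L$ has a $w_1$-self-map of period $N$.
\end{prop}
\begin{proof}
The class $x=\eta^{N-1-L}\theta_j$ has degree $(2N-1)+(3N-L)\alpha$ and is annihilated by $\eta^L$. Choose $\tilde x\in\pi_{2N+3N\alpha}\sphere/\eta^L$ with $q_L\tilde x=x$.

The obstruction to extending $\tilde x$ over $\Sigma^{2N+3N\alpha}\sphere/\eta^L$ lies in $\pi_{2N+(3N+L)\alpha}\sphere/\eta^L$. The spectrum $\sphere/\eta^L$ has a finite filtration with layers $\Sigma^{a\alpha}\sphere/\eta$ for $0\le a<L$. The $a$-th layer contributes $\pi_{2N+(3N+L-a)\alpha}\sphere/\eta$, a group of height at least $N+1$. Since $T(N+1)=2N+1$, it vanishes by Lemma \ref{lemma:vanishing}. We obtain a self-map $w$ with $wi_L=\tilde x$.

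Now
\[
  q_{1*}\varphi(p\tilde x)=h_0^{L-1}\varphi(x)=h_0^{N-1}h_{j+1}.
\]
By Theorem \ref{thm:adams}(ii) and Corollary \ref{cor:res}(ii), the class $\varphi(p\tilde x)$ restricts to $w_1^N\iota_0$. It also restricts to $\epsilon_0w_1^N\iota_0$, so $\epsilon_0=1$. Corollary \ref{cor:res}(iii) then gives $\epsilon_1=1$.
\end{proof}

\begin{theorem}\label{thm:period}
If $\sphere/\eta^L$ has a $w_1$-self-map of period $N$, then
\[
  4\mid N,\qquad L<N,\qquad L<2^{\nu_2(N)+1}.
\]
The minimal period is the least power of $2$ that is greater than $L$ and at least $4$.
\end{theorem}
\begin{proof}
Let $w$ have period $N$. Apply Proposition \ref{prop:obstruction} to $\varphi(wi_L)$ and to $\varphi(w^2i_L)$. We find that $L<2^{\nu_2(N)+1}$, and that both $N$ and $2N$ are congruent to $0$ or $1$ modulo $4$. Hence $4\mid N$.

The class $x_1$ of Proposition \ref{prop:orders} lies in Milnor-Witt stem $2N-1\ge7$ and has height $N+1-L$. Since $\varphi(x_1)\ne0$, Lemma \ref{lemma:hopf} shows that this height is at least $2$. That is, $L<N$.

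Let $2^j$ be the power of $2$ in the statement. It is a period by Proposition \ref{prop:exists}. Suppose that $N<2^j$ is also a period. Then $j\ge3$ because $4\mid N$, and so $L\ge2^{j-1}$ by the minimality of $j$. The inequality $L<2^{\nu_2(N)+1}$ now gives $2^{j-1}\mid N$. Therefore $N=2^{j-1}\le L$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:families}
Let $m\equiv7\pmod8$ be positive, and put $L=2^{\nu_2(m+1)-1}-1$. Then $\pi_{m+n\alpha}\sphere$ contains a class of $\eta$-order $L$ for $n=3(m+1)/2-L$.
\end{corollary}
\begin{proof}
Put $N=L+1$, a power of $2$ that is at least $4$, and write $m+1=2Nk$. Take the class $x_k$ of Proposition \ref{prop:orders} for a self-map provided by Proposition \ref{prop:exists}.
\end{proof}

\begin{remark}
The classes $x_k$ play the role of the image of $J$, with $\eta$ in place of $2$. In both settings the order is governed by the $2$-adic valuation of the stem plus one. Classically, the number of factors of $2$ needed to kill the generator is linear in this valuation. Here the number of factors of $\eta$ is exponential in it.
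\end{remark}

\begin{remark}
The classes of Corollary \ref{cor:families} keep their $\eta$-orders over every field extension $K/\CC$. Indeed, $K$ is a filtered colimit of smooth $\CC$-algebras, each of which has a $\CC$-point. So base change is injective on the finite groups $\pi_{m+n\alpha}\sphere/2^r$, and hence on their inverse limit $\pi_{m+n\alpha}\sphere$.
\end{remark}

Our upper bound for $e(m)$ is linear in $m$, whereas our lower bound depends only on $\nu_2(m+1)$. The two agree when $m+1$ is a power of $2$ and $m\ge15$. We leave the behavior in between open.

\begin{question}\label{q}
Does $e(m)$ tend to infinity with $m$? Is $\liminf_m e(m)/m$ positive?
\end{question}

\end{document}
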